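# Synchronization of Chaotic Maps by Common Delay Time Modulation at Arbitrarily Weak Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that uncoupled logistic maps with delayed self-feedback synchronize above a threshold when one irregular signal modulates their delay times. We prove that such synchronization exists and that the threshold can be removed. For every topologically mixing logistic map and every feedback weight in $(0,1)$ other than $1/2$, we construct a bounded delay signal, read from a logistic master, that synchronizes the slaves exponentially from almost every initial history. The common output has positive entropy. The signal is designed for the slave parameters but uses no information about the slave states. An explicit range of weights is also obtained without the mixing assumption.

---

Chaotic systems can be made to follow one trajectory in spite of their sensitivity to initial conditions [1]. Identical systems may synchronize completely through a coupling. Two copies of a slave may also converge to each other because they receive the same input from a master, which is the usual test for generalized synchronization (GS) [2].

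Whether a common irregular input suffices is a delicate question. An early report for noisy logistic maps was attributed to finite numerical precision [3], and later examples required the noise to exceed a threshold [4]. Rigorous criteria reduce the problem to local stability together with the possibility of bringing any two states close [5]. Synchronization has also been proved for random switching between logistic maps with different parameters [6].

A more indirect input is delay time modulation (DTM) [7]. Kye, Choi, Kurdoglyan, Kim, and Park found numerically that uncoupled slaves synchronize above a threshold when a master sets only their common delay time [8]. Later analytical work on modulated delays gave sufficient conditions for systems that are coupled to each other [9]. Variable delays can also stabilize steady states [10] and produce laminar chaos [11]. To our knowledge, synchronization by common DTM alone has not been proved, nor has it been decided whether the threshold is a property of the slaves.

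In this paper we settle both points for the maps of Ref. [8]. We keep the master and the slaves, and we change only the rule by which the delay is read from the master. With a suitable rule, even the fully chaotic logistic map is synchronized by arbitrarily weak feedback.

The system is

$$
\begin{aligned}
y_{n+1}&=4y_n(1-y_n),\qquad \tau_n=T(y_n), &&\text{master},\\
x_{n+1}&=f\big((1-\alpha)x_n+\alpha x_{n-\tau_n}\big), &&\text{slave 1},\\
x'_{n+1}&=f\big((1-\alpha)x'_n+\alpha x'_{n-\tau_n}\big), &&\text{slave 2},
\end{aligned}\tag{1}
$$

where $f(x)=\gamma x(1-x)$, $0<\alpha<1$, and $1+\sqrt5<\gamma\le4$. Reference [8] uses $T(y)=\lfloor\Lambda y\rfloor$. We write

$$c=\tfrac12,\qquad x_*=1-1/\gamma,\qquad \sigma=\gamma-2>1,\qquad \beta=\min(\alpha,1-\alpha).$$

The core $I=[f^2(c),f(c)]$ is invariant and contains $c$ and $x_*$ in its interior. We call $f$ *mixing* if every nondegenerate subinterval of $I$ has an iterate equal to $I$. This holds at $\gamma=4$ and for a set of $\gamma$ of positive measure [12].

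**Theorem.** *Suppose that*

*(a) $f$ is mixing and $\alpha\ne1/2$, or*

*(b) $(\gamma-3)/(2\gamma-4)\le\beta\le1/3$.*

*Then there are an integer $\Lambda$, a constant $\kappa>0$, and a read-out $T:[0,1]\to\{0,\dots,\Lambda\}$, locally constant on an open set of full measure, with the following properties.*

*(i) For Lebesgue almost every $y_0$ and almost every pair of histories in $[0,1]^{\Lambda+1}$,*

$$\limsup_{n\to\infty}\frac1n\ln|x_n-x'_n|\le-\kappa .$$

*(ii) The slaves approach a stationary signal $\hat x_n$ that is mixing and has positive Kolmogorov–Sinai entropy.*

*(iii) Properties (i) and (ii) persist, with the same $T$, for all nearby parameters with $\gamma\le4$.*

*(iv) Given $\varepsilon>0$, $T$ can be chosen so that $\hat x_n$ comes within $\varepsilon$ of every point of $I$. In case (a) it can also be chosen so that $\tau_n=0$ for all but a fraction $\varepsilon$ of the steps.*

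Case (a) has no lower bound on $\alpha$. Case (b) gives ranges of $\alpha$ for all four values $\gamma=3.5,\,3.8,\,3.9,\,4$ examined in Ref. [8]. At $\gamma=3.5$ it covers $[1/6,1/3]\cup[2/3,5/6]$. This includes both reference points of that work: $\alpha=0.8$, and $\alpha=0.7$, where the read-out used there did not synchronize the slaves.

To analyze Eq. (1), we treat the delays as a control. A *word* is a list $W=(\tau_0,\dots,\tau_{\ell-1})$ with $0\le\tau_j\le j$, so it recalls only values from its own start onward. It sends $x_0=z$ to $x_\ell=\Phi_W(z)$. The map $\Phi_W$ is a polynomial of degree $2^\ell$ that preserves $I$ and fixes $0$ and $x_*$. We write $WW'$ for $W$ followed by $W'$, and $0$ for the one-letter word, with $\Phi_0=f$.

The multiplier $M_W=\Phi_W'(x_*)$ equals $\delta_\ell$, where

$$\delta_0=1,\qquad \delta_{n+1}=-\sigma\big[(1-\alpha)\delta_n+\alpha\delta_{n-\tau_n}\big].\tag{2}$$

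At the fixed point $0$ the same recursion holds with $\gamma$ in place of $-\sigma$, so $\Phi_W'(0)\ge\gamma$ for every nonempty word.

The outline of the proof, local contraction plus steering of pairs, follows Refs. [5]. The obstacles here are that the control is discrete, that it can only reuse a slave's own past, and that it never moves either fixed point. The way past them is to study the operation

$$u\star v=f\big((1-\alpha)u+\alpha v\big),$$

applied coordinatewise to pairs. We assume (a) or (b) throughout the proof.

**Lemma 1.** *A closed set $K\subset I$ with at least two points and $K\star K\subset K$ equals $I$.*

*Proof.* Put $K^+=(1-\alpha)K+\alpha K$, so that $K\subset K^+$ and $f(K^+)\subset K$. For an interval $J$ with endpoints in $K$, let $r(J)$ be the length of the longest gap of $K$ in $J$, divided by $|J|$. The set $K^+$ cuts each gap into pieces at most $1-\beta$ times as long. Each gap of $K$ in $f(J)$ is the image of a subinterval of $J$ free of $K^+$. Hence

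$$r(f(J))\le(1-\beta)D(J)\,r(J),\qquad D(J)=\frac{|J|\max_J|f'|}{|f(J)|}.\tag{3}$$

For a parabola, $D\le4$ always, and $D\le1+|J|/\rho$ when $\operatorname{dist}(J,c)\ge\rho$.

*Case (a).* Suppose first that $K$ has $n<\infty$ points. Since $\alpha\ne1/2$, the set $K^+$ has two distinct points in each gap, and so at least $3n-2$ points in all. The map $f$ is at most two-to-one, so $n=2$, and the four points of $K^+$ form two pairs symmetric about $c$. The outer pair has the smaller image, so $\min K$ is a fixed point below $c$. Thus $K=\{0,1\}$, and both inner points map to $1$, which is impossible. Therefore $K$ is infinite and contains arbitrarily close points.

Mixing implies that $c$ is not periodic. Given $k$, we can therefore choose $\rho$ so that the first $k$ images of $[c-2\rho,c+2\rho]$ stay farther than $\rho$ from $c$. Fix $k$, $\rho$, and $0<d<\min(\rho,|I|)$ with

$$\theta=(1-\beta)(1+d/\rho)4^{1/k}<1 .$$

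If $c\notin K$, require also $d<\operatorname{dist}(c,K)$. Whether or not $c\in K$, an interval shorter than $d$ with endpoints in $K$ then has an image with endpoints in $K$.

Take a very short such interval $J_0$, put $J_n=f^n(J_0)$, and stop at the first $n$ with $|J_n|\ge d$. At most $1+n/k$ of the earlier intervals come within $\rho$ of $c$, so Eq. (3) gives $r(J_n)\le4\theta^n$. As $|J_0|\to0$ we have $n\to\infty$. Since $K$ is closed, it contains an interval of length $d$, and mixing gives $K=I$.

*Case (b).* We first show that $K$ accumulates at $x_*$. Suppose it does not. We use

$$f(x_*+s)=x_*-\sigma s-\gamma s^2,\qquad \sigma\le2,\qquad \beta\le1/3 .$$

Points above $x_*$ map below it, so $K$ has a largest point $a=x_*-A$ below $x_*$. Let $b=x_*+B$ be its smallest point above $x_*$, if there is one; then $\gamma B\le1$. A point $w\in K^+$ above $x_*$ has $f(w)\le a$. A positive point $w\in K^+\cap[a,x_*)$ has $f(w)>w$, and hence $f(w)\ge x_*$.

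Suppose $x_*\in K$. Then $x_*-(1-\beta)A$ and $x_*-\beta A$ lie in $K^+$, so both are at least $1-x_*$. The larger one maps strictly above $x_*$. Thus $b$ exists and $B\le\sigma\beta A<A$. The point $x_*+\beta B\in K^+$ gives $A\le\beta B(\sigma+\gamma\beta B)<B$, a contradiction.

Suppose $x_*\notin K$. Then $b$ exists, $x_*\notin K^+$, and $f(w)\ge b$ for all positive $w\in K^+\cap[a,x_*)$. From $f(b)\le a$ we get $A\le3B$. We also have $B\le2A$: this follows from $f(a)\ge b$ if $a>0$, and from $x_*>1/2$ if $a=0$.

Consider the points $a'=a+\beta(b-a)$ and $b'=b-\beta(b-a)$ of $K^+$. Since $a'-x_*\le(B-2A)/3\le0$, we have $a'<x_*$. Also $x_*-b'\le(A-2B)/3\le B/3$. If $b'<x_*$, then $f(b')\ge b$ would give $B\le\sigma B/3<B$. Hence $b'>x_*$, and

$$f(a')\ge b,\qquad f(b')\le a .$$

Write $(a+b)/2=x_*+e$, $h=(b-a)/2$, and $k=1-2\beta$. Subtracting the two inequalities gives $(\sigma+2\gamma e)k\ge1$. The lower bound in (b) says that $\sigma k\le1$, so $e\ge0$. But then

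$$
\begin{aligned}
f(a')-b&=-(1+\sigma)e-\gamma e^2+\big[(\sigma+2\gamma e)k-1\big]h-\gamma k^2h^2\\
&\le-(1+\sigma)e-\gamma(e-kh)^2<0,
\end{aligned}
$$

again a contradiction.

So $x_*\in K$, and we can apply Eq. (3) to intervals joining $x_*$ to arbitrarily close points of $K$. Their images grow to a fixed small length while $(1-\beta)D$ stays uniformly below $1$. As in case (a), $K$ contains an interval ending at $x_*$. Together with its image, this interval is a neighborhood of $x_*$.

The component of $K$ containing $x_*$ is an invariant interval. If it missed $c$, then $f$ would be decreasing on it. Since $x_*$ repels, it would then contain a 2-cycle with positive multiplier. The only 2-cycle has multiplier $4+2\gamma-\gamma^2<0$. So the component contains $c$, $f(c)$, and $f^2(c)$. ∎

**Lemma 2.** *Let $L\subset I^2$ be closed, with $L\star L\subset L$, and let each projection of $L$ have at least two points. Then $L$ contains the diagonal.*

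*Proof.* By Lemma 1 both projections equal $I$, and it suffices to find two diagonal points in $L$. Put $L_a=\{b:(a,b)\in L\}$. The fiber $L_{x_*}$ is closed under $\star$, so it is either $I$ or a single fixed point. The same holds with the coordinates exchanged.

If both of these fibers equal $I$, then for all small $e$ the point $(x_*,x_*+\alpha e)\star(x_*+(1-\alpha)e,\,x_*)$ lies in $L$ and on the diagonal, and we are done.

Otherwise we may assume $L_{x_*}=\{u\}$, where $u$ is a fixed point. By compactness, $L_a$ is close to $u$ when $a$ is close to $x_*$. For such $a$, define $a'$ by $(1-\alpha)a+\alpha a'=x_*$. Any $b\in L_a$ and $b'\in L_{a'}$ satisfy $b\star b'=u$. Since $f$ is injective near $u$, this means $(1-\alpha)b+\alpha b'=u$. Hence $L_a$ is a single point $\varphi(a)$, and $\varphi$ is continuous near $x_*$ because its graph is closed.

For $a,a'$ now arbitrary near $x_*$, closure under $\star$ gives $\varphi(a\star a')=\varphi(a)\star\varphi(a')$, and in particular $\varphi\circ f=f\circ\varphi$. Canceling $f$, we obtain

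$$\varphi\big((1-\alpha)a+\alpha a'\big)=(1-\alpha)\varphi(a)+\alpha\varphi(a').$$

A continuous solution is affine, so $\varphi(x_*+s)=u+\nu s$. Comparing coefficients in $\varphi\circ f=f\circ\varphi$ gives $\nu^2=\nu$ and $-\sigma\nu=f'(u)\nu$. If $\nu=1$, then $u=x_*$, and $L$ contains a piece of the diagonal.

It remains to exclude $\nu=0$. In that case $\{a:(a,u)\in L\}$ contains an interval, so $I\times\{u\}\subset L$ by Lemma 1. Every iterated $\star$-product of copies of $b\star u$ is a nonconstant polynomial in $b$, since all leading coefficients are negative and cannot cancel. There are countably many such products, so we can choose $b\in I$ for which none equals $u$.

Take $a$ with $(a,b)\in L$. Then $(a\star I)\times\{b\star u\}\subset L$. The set that this segment generates under $\star$ has no second coordinate equal to $u$, while its first projection is dense in $I$ by Lemma 1. This contradicts $\varphi\equiv u$ near $x_*$. ∎

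These lemmas let us steer two slaves to any common target while keeping $x_*$ strongly repelling. The first aim is akin to targeting in chaos control [13].

**Lemma 3.** *Let $a,b\in I$ be points that are not fixed. There is an infinite word such that, for every $z\in I$, the trajectories from $a$ and $b$ both tend to $z$ along some sequence of times on which $|\delta_n|\to\infty$.*

*Proof.* Let $\pi_n\in I^2$ denote the pair of trajectories. List a countable base of $I^2$ as $O_1,O_2,\dots$, with every set repeated infinitely often. At stage $j$, extend the word, if possible, so that it ends with $\pi_n\in O_j$ and $|\delta_n|>j$. If this is impossible, append zeros until $|\delta_n|>j$. Every stage is required to add at least one letter.

Let $L$ be the set of limits of $\pi_n$ along sequences on which $|\delta_n|\to\infty$. It is closed and nonempty. We claim that

$$\pi\star\pi_m\in L\qquad(\pi\in L,\ m\ge0).\tag{4}$$

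Suppose $\pi\star\pi_m\in O_j$. At stage $j$ one could follow the final infinite word to a late time $n$ at which $\pi_n$ is close to $\pi$ and $|\delta_n|$ is large, and then append the delay $n-m$. By Eq. (2), this extension ends in $O_j$ with $|\delta_{n+1}|>j$. So every such stage succeeded, which proves Eq. (4). Since $L$ is closed, $L\star L\subset L$.

Suppose the first projection of $L$ were a single point $u$. Then $u$ is fixed, and Eq. (4) with $m=0,1$ puts $(1-\alpha)u+\alpha v$ in $\{u,1-u\}$ for both $v=a$ and $v=f(a)$. These two values of $v$ are distinct and $a\ne u$. Hence $f(a)=u$ and $(1-\alpha)u+\alpha a=1-u$. The first equation gives $a=1-u$, and the second then gives $u=1/2$, which is not fixed.

The second projection is treated in the same way, so Lemma 2 applies. ∎

Steering alone does not give a negative conditional Lyapunov exponent, because an accurate approach to $c$ might cost more expansion than the turning point removes. The next lemma shows that arbitrary accuracy is available at bounded cost. It uses a covering property familiar from blenders and iterated function systems [14].

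**Lemma 4.** *There are a word $C$ and a closed interval $S\subset\operatorname{int}I$ centered at $c$ such that*

$$\Phi_C(S)\subset\operatorname{int}S,\qquad |\Phi_C'|\le\tfrac12\ \text{on }S,\qquad |M_C|>1 .$$

*The intervals $S$ and $f(S)$ are disjoint and contain no fixed point of $f$.*

*Proof.* Let $x^\circ\in(c,f(c))$ satisfy $f(x^\circ)=c$. Apply Lemma 3 with $a=b=f(c)$, take a suitable finite part of the word, and put a zero in front of it. This gives a word $G$ with $\Phi_G'(c)=0$ and $\sigma(1-\alpha)|M_G|\ge2$. We take $\Phi_G(c)$ so close to $x^\circ$ that $(1-\alpha)\Phi_G(c)+\alpha v_0=x^\circ$ for some $v_0\in\operatorname{int}I$.

The map $H(x,v)=\Phi_G(x)\star v$ then satisfies

$$H(c,v_0)=c,\qquad \partial_xH(c,v_0)=0,\qquad \partial_vH(c,v_0)\ne0 .$$

Choose closed intervals $U,V\subset I$, centered at $c$ and $v_0$, such that $H(U\times V)\subset U$, with $|\partial_xH|\le1/2$ and $\partial_vH\ne0$ on $U\times V$. Choose a closed interval $E\subset U$ centered at $c$, small enough that $E\subset H(e,\operatorname{int}V)$ for every $e\in E$.

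Fix $e\in\operatorname{int}E$ with $\Phi_G'(e)\ne0$. Each $z\in E$ equals $H(e,v)$ for some $v\in\operatorname{int}V$, and $\partial_xH(e,v)\ne0$. So $z$ is interior to $H(E,v)$, and this persists under small changes of $z$ and $v$. By compactness there are open intervals $V_1,\dots,V_k\subset V$ such that

$$E\subset\bigcup_iH(E,v_i)\quad\text{for every choice of }v_i\in V_i .\tag{5}$$

By Lemma 3 there is a word $R$ whose trajectory from $f(c)$ takes a value $v_i\in V_i$ at a time $m_i$, for each $i$, and ends in $\operatorname{int}U$ with

$$|\delta|\ge1+\sigma\alpha\max_i|\delta_{m_i}| .$$

After $R$ we append $n$ blocks. A block of type $i$ consists of $G$ followed by one delay that recalls time $m_i$, so it acts as $x\mapsto H(x,x_{m_i})$. By Eq. (2) it replaces $|\delta|$ by at least $2|\delta|-\sigma\alpha|\delta_{m_i}|\ge|\delta|$.

Let $g_n$ be the map of the resulting word. On a neighborhood $Z$ of $f(c)$ in $I$, independent of $n$, the recalled values stay in $V$ and the block outputs stay in $U$. There $|g'_{j+1}|\le|g_j'|/2+\text{const}$. Hence $|g_n'|\le\Gamma$ on $Z$, with $\Gamma$ independent of $n$ and of the block types.

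By Eq. (5) we can choose $z_0=c$ and $z_1,\dots,z_n\in E$ with $H(z_j,v_{i_j})=z_{j-1}$. Using the block types in the order $i_n,\dots,i_1$ gives

$$|g_n(f(c))-c|\le2^{-n}|U| .$$

Take $S=[c-\rho,c+\rho]$ with $\rho$ so small that $f(S)\subset Z$, $2\gamma\rho\Gamma\le1/2$, and the stated conditions on the position of $S$ and $f(S)$ hold. Then take $n$ with $2^{-n}|U|<\rho/2$. Let $C$ be a zero followed by $R$ and the blocks. The map $\Phi_C=g_n\circ f$ has the required properties. ∎

We now assemble a finite dictionary. Let $p$ be the fixed point of $\Phi_C$ in $S$. Choose $\eta>0$ so that $\Phi_C$ uniformly expands the distance to $0$, and to $x_*$, within their respective $\eta$-neighborhoods, and maps neither neighborhood into a set meeting the other. Let $Q$ be the compact set of points of $I$ at distance at least $\eta$ from both fixed points. Every point of $I$ other than these fixed points reaches $Q$ under iteration of $\Phi_C$.

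Lemma 3 for the pairs $(p,z)$, together with compactness, gives a finite family $\mathcal W$ of words with $|M_W|>1$. Each of them sends $p$ into $\operatorname{int}S$, and each $z\in Q$ is sent into $\operatorname{int}S$ by at least one of them. Lemma 3 for $(p,f(p))$ gives a word $W_*$ with $|M_{W_*}|>1$ that sends both points into $\operatorname{int}S$. We add $W_*$ and $0W_*$ to $\mathcal W$.

Take a closed interval $S_0\subset S$, centered at $p$, that every word of $\mathcal W$ maps into $S$. For large $N$, the dictionary consists of

$$C^N\quad\text{and}\quad C^jWC^N\qquad(0\le j<N,\ W\in\mathcal W).$$

It has three properties.

- **(D1)** Every dictionary word maps $S_0$ into its interior, with $|\Phi'|\le1/2$ on $S_0$.
- **(D2)** Every dictionary word has $|\Phi'|>1$ at $0$ and at $x_*$.
- **(D3)** Every $z\in I\setminus\{0,x_*\}$ is sent into $\operatorname{int}S_0$ by some concatenation of dictionary words.

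For (D3), write the time at which the $\Phi_C$-orbit of $z$ reaches $Q$ as $qN+j$. Apply $C^N$ a total of $q$ times, followed by a suitable $C^jWC^N$.

Next we read the dictionary from the master, using the ideas of marker codes and coupling from the past [15]. Put $\omega_n=1$ if $y_n\ge1/2$, and $\omega_n=0$ otherwise. Under the master's invariant measure, which is equivalent to Lebesgue measure, these are independent fair bits. The value $y_n$ determines $\omega_n,\omega_{n+1},\dots$.

Label the dictionary words $W_0,\dots,W_k$, with lengths $\ell_i\ge N$. Take $W_0=W_*C^N$ and $W_1=0W_*C^N$, so that $\ell_1=\ell_0+1$. Assign to $W_1$ the bit pattern $10^{N-1}$. Assign to $W_2,\dots,W_k$ distinct patterns of length $N$, each with at least two ones. There are enough patterns for large $N$, because $k=O(N)$.

Set $i(t)=i$ if $(\omega_t,\dots,\omega_{t+N-1})$ is the pattern of $W_i$, and $i(t)=0$ if it matches none. Starting at a distant time $t$, place $W_{i(t)}$ on the times $[t-\ell_{i(t)},t)$, move to $t-\ell_{i(t)}$, and repeat. Successive windows are disjoint, so the words are independent and identically distributed, and each has positive probability.

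The resulting tiling does not depend on the distant starting time. To see this, consider a stretch of isolated ones separated and surrounded by long runs of zeros. Within it the construction steps backward by $\ell_0$, except that landing on a one makes the step $\ell_0+1$. A one therefore moves its own residue class modulo $\ell_0$ down by one and leaves the other classes unchanged. Ones met at residues $\ell_0-1,\dots,1$, in this order, merge all classes.

Almost surely such a stretch occurs after every time $n$. Hence $\tau_n$ is determined by finitely many of the bits $\omega_n,\omega_{n+1},\dots$, by a rule independent of $n$. This defines $T$, and $\Lambda$ is the largest delay in the dictionary. The word lengths have greatest common divisor one, so by the renewal theorem the limiting tiling is the stationary renewal sequence. After each boundary, its words are again independent with the same positive probabilities.

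*Proof of the theorem.* For any finite delay sequence, $x_n$ is a polynomial in the history, of degree $2^n$ in $x_0$. Outside one null set of histories, no delay sequence therefore leads exactly to $0$ or $x_*$. Fix a history in $(0,1)^{\Lambda+1}$ outside this set.

For $\gamma=4$ the trajectory already lies in $I$. For $\gamma<4$, all stored values lie in $(0,f(c)]$ after $\Lambda+1$ steps. Let $m$ be the smaller of $f^2(c)$ and the least stored value. By concavity, every later value is at least $\min(\gamma m/2,f^2(c))$. Repeating this estimate shows that the trajectory enters $I$ in bounded time and stays there.

Its values at later word boundaries form a Markov chain on $I$. By (D2), there is a smaller $\eta'>0$ such that all dictionary words uniformly expand the distance to each fixed point within its $\eta'$-neighborhood, without jumping to the other neighborhood. The chain never hits a fixed point, so it returns infinitely often to the compact set $Q'\subset I$ outside these neighborhoods.

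By (D3) and compactness, the probability of going from $Q'$ to $S_0$ within a fixed number of words is bounded below. Thus each slave enters $S_0$ almost surely, and by (D1) it is in $S_0$ at every later boundary.

From then on, each word at least halves the difference between the slaves, and within a word the difference grows by at most a bounded factor. This proves (i) with $\kappa=\ln2/\max_i\ell_i$. The same estimate for infinitesimal differences bounds the conditional Lyapunov exponent by $\lambda_c\le-\kappa$.

For (ii), extend the bits to negative times. By (D1), compositions of words reaching ever farther into the past shrink $S_0$ to a point. This defines a stationary solution $\hat x_n$ that attracts the slaves. It is not constant, since it lies in $S$ at a boundary and in $f(S)$ one step later. It is therefore a nontrivial factor of a Bernoulli shift, and every such factor is mixing and has positive entropy [16].

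For (iii), note that the argument used only (D1), (D2), and finitely many open sets covering $Q'$, each mapped into $\operatorname{int}S_0$ by a concatenation. These conditions persist for nearby parameters, with $2/3$ in place of $1/2$ and a correspondingly smaller $\kappa$.

For the first part of (iv), Lemma 3 lets us take $W_*$ so long that its trajectory from $p$ is $\varepsilon/2$-dense in $I$. We then choose $S_0$ small enough that its trajectory from any point of $S_0$ is $\varepsilon$-dense.

For the second part, the preimages of $c$ are dense in case (a), and $c$ is not periodic. In Lemma 4 we may therefore keep $G$ and choose $x^\circ\in(1-\alpha)\Phi_G(c)+\alpha\operatorname{int}I$ with $f^{m+1}(x^\circ)=c$ and $(f^{m+1})'(x^\circ)\ne0$, for arbitrarily large $m$. Append $m$ zeros to each block. The proof of that lemma applies to $f^m\circ H$ without change. Taking $m$, then $n$, then $N$ large makes the fraction of nonzero delays in every dictionary word less than $\varepsilon$. ∎

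The modulation is essential. With a constant delay, the map $\Psi$ on histories has nonzero Jacobian almost everywhere. If almost every pair $(X,X')$ synchronized, so would almost every pair $(X,\Psi X')$. This would force $x'_{n+1}-x'_n\to0$, and hence convergence to a fixed point. A constant delay therefore cannot give global synchronization on a time-dependent signal.

The mixing assumption in (a) cannot simply be dropped. Suppose $q\ge2$ disjoint closed intervals satisfy $f(J_i)\subset\operatorname{int}J_{i+1}$, with indices modulo $q$, as happens near any attracting cycle of period $q$. The feedback changes the argument of $f$ by at most $\alpha$. For small $\alpha$, slaves that start in different intervals stay apart, whatever the delays.

For example, take $\gamma=3.5$, $\alpha\le1/20$, $J_0=[0.38,0.6]$, $J_1=[0.82,0.875]$, and histories in $[0.38,0.875]$. The argument of $f$ lies in $[0.38,0.62]$ when $x_n\in J_0$, and in $[0.798,0.875]$ when $x_n\in J_1$. The two intervals therefore alternate forever, so at $\gamma=3.5$ some threshold is unavoidable.

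The smooth turning point is needed as well. If a map has $|f'|\ge s>1$, as the tent map does, and $\alpha<(s-1)/2s$, then a perturbation with constant initial history grows by at least the factor $s(1-2\alpha)>1$ at each step, by induction. No modulation can then make $\lambda_c$ negative.

Reference [8] suggested regarding the phenomenon as an extended form of GS. Part (ii) supplies the functional relation: $\hat x_n$ is a function of the master's orbit. Since the master is not invertible, this function involves its past as well as its present value. The relation attracts almost every history, which is the most one can ask, because a slave resting at a fixed point stays there under every modulation.

The construction also tolerates imperfect hardware. If the two slaves have slightly different parameters in the neighborhood given by (iii), both are captured by $S_0$. Their difference at boundaries then obeys $d_{j+1}\le\frac23d_j+O(\text{mismatch})$, so the final error is at most proportional to the mismatch. A digital delay line driven by a lookup table could implement the scheme. However, the read-out is designed for the parameters, and we have no useful bounds on $\Lambda$, $\kappa$, or the capture time. The theorem does not determine the synchronization region of the particular rule $\lfloor\Lambda y\rfloor$, and it does not treat flows.

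In conclusion, we have proved that common DTM alone can synchronize uncoupled logistic maps exponentially, from almost every history, on a signal of positive entropy. For mixing maps the feedback may be arbitrarily weak and may act during an arbitrarily small fraction of the time. For these maps, a threshold reflects the chosen modulation and is not a property of the slaves.

---

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990); S. Boccaletti *et al.*, Phys. Rep. **366**, 1 (2002).

[2] H. D. I. Abarbanel, N. F. Rulkov, and M. M. Sushchik, Phys. Rev. E **53**, 4528 (1996).

[3] A. Maritan and J. R. Banavar, Phys. Rev. Lett. **72**, 1451 (1994); A. S. Pikovsky, *ibid.* **73**, 2931 (1994).

[4] R. Toral, C. R. Mirasso, E. Hernández-García, and O. Piro, Chaos **11**, 665 (2001).

[5] F. Flandoli, B. Gess, and M. Scheutzow, arXiv:1411.1340; J. Newman, arXiv:1408.5599; A. J. Homburg, arXiv:1303.6054.

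[6] N. Abbasi, M. Gharaei, and A. J. Homburg, Nonlinearity **31**, 3880 (2018).

[7] W.-H. Kye *et al.*, Phys. Lett. A **322**, 338 (2004).

[8] W.-H. Kye, M. Choi, M. S. Kurdoglyan, C.-M. Kim, and Y.-J. Park, Phys. Rev. E **70**, 046211 (2004); arXiv:nlin/0408045.

[9] D. V. Senthilkumar and M. Lakshmanan, arXiv:nlin/0510028; D. Ghosh, S. Banerjee, and A. Roy Chowdhury, EPL **80**, 30006 (2007).

[10] C. Masoller and A. C. Martí, Phys. Rev. Lett. **94**, 134102 (2005); A. Gjurchinovski and V. Urumov, arXiv:0805.4064.

[11] D. Müller, A. Otto, and G. Radons, Phys. Rev. Lett. **120**, 084102 (2018); see arXiv:2504.05944 for random and chaotic delays.

[12] M. Benedicks and L. Carleson, Ann. Math. **122**, 1 (1985); L.-S. Young, Commun. Math. Phys. **146**, 123 (1992).

[13] T. Shinbrot, E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. **65**, 3215 (1990).

[14] C. Bonatti and L. J. Díaz, Ann. Math. **143**, 357 (1996); A. J. Homburg and M. Nassiri, Ergodic Theory Dynam. Systems **34**, 1914 (2014).

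[15] M. Keane and M. Smorodinsky, Ann. Math. **109**, 397 (1979); J. G. Propp and D. B. Wilson, Random Struct. Algorithms **9**, 223 (1996).

[16] P. Walters, *An Introduction to Ergodic Theory* (Springer, New York, 1982), Chap. 4.
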